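\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[parfill]{parskip}
\setlist[enumerate]{label=\alph*.)}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{eg}[lem]{Example}
\newtheorem{convention}[lem]{Convention}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\id}{\operatorname{id}}
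\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lh}{\widehat{L}}

\title[Faithful irreducible spinors for Kac--Moody symmetric pairs]
{Imaginary roots and faithful irreducible spinors\\ for Kac--Moody symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct faithful irreducible spinorial representations of $K(E_{10})$ on Hilbert spaces.
The construction rests on a density theorem for the fixed point subalgebra $\kk$ of an involution of the second kind of a symmetrizable Kac--Moody algebra $\g$ of indefinite type.
In Part~1, we recover a Cartan element of $\g$ outside $\kk$ as a limit of quadratic elements, averaged over large imaginary root spaces.
In Part~2, we prove that every ideal of finite codimension in $\kk$ generates a dense subalgebra of $U(\g)$ on unitary highest weight modules, and that its intertwiners of subexponential growth are $\g$-linear.
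As applications, we show that every irreducible finite dimensional $\kk$-module, unitary or not, stays irreducible after tensoring with a completed highest weight module, and we determine all isomorphisms among these products.
Finally, we show that our rigidity of intertwiners characterises the indefinite type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $A$ be an indecomposable symmetrizable generalised Cartan matrix, and let $\g$ be the associated derived Kac--Moody algebra, with Chevalley generators $e_i,f_i,h_i$.
An involution $\theta$ of the second kind gives a symmetric pair $(\g,\kk)$ with $\kk=\g^\theta$.
These involutions were classified in \cite{KW}; we refer to \cite{Kolb} for their description by Satake diagrams.
For the Chevalley involution $\omega$, the algebra $\kk$ is the complexified \emph{maximal compact subalgebra} of the split real form.
It is generated by the elements $x_i=e_i-f_i$, with defining relations found in \cite{Berman}.
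A representation of it is \emph{spinorial} if $\exp(2\pi x_i)=-1$ for all $i$.
Such representations never occur inside integrable $\g$-modules.

In this paper we consider matrices of indefinite type.
The best known case is $K(E_{10})$, which is expected to act on the fermions of eleven dimensional supergravity.
Its spinorial representations of dimensions $32$ and $320$ came out of this theory, see \cite{dBHP} and \cite{DKN}.
They were generalised to other diagrams in \cite{HKL} and to higher spin in \cite{KN}.
All of them are finite dimensional and hence unfaithful, and \cite[\S2.2]{KNV} singles out the construction of faithful spinorial representations as a major open problem.
In affine type, \cite{KKLN} obtained faithful $\kk$-modules as inverse limits of finite dimensional ones, and \cite{Koenig} described an infinite chain of $\kk$-submodules in the basic representation.

Faithfulness alone is cheap: one tensors a finite dimensional spinor $S$ with an integrable highest weight module $L(\lambda)$.
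The real task is to obtain something irreducible, and in finite type $S\otimes L(\lambda)$ falls into more and more pieces as $\lambda$ grows.
We know of no published decomposition of such a product in indefinite type.
The obstacle is that $\kk$ does not contain the Cartan subalgebra of $\g$.
Arguments with weights, as in the Schur lemma of \cite{DA} for regular subalgebras, are therefore unavailable.
Our main idea is to approximate one Cartan element by elements of $U(\kk)$ that act as zero on $S$.

The mechanism is visible already on a highest weight vector.
Let $x\mapsto x^*$ be the compact anti-involution of $\g$.
The following is a special case of Lemma~\ref{average}.

\begin{prop}\label{intro-prop}
Let $\gamma$ be a positive root, let $y_1,\dots,y_m\in\g_{-\gamma}$ be orthonormal, and put $z_a=y_a+\omega(y_a)\in\kk$.
For a highest weight vector $v\in L(\lambda)$ of norm one we have
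\[
\frac1m\sum_{a=1}^m z_a^*z_a\,v=(\lambda,\gamma)\,v+r,
\qquad
\|r\|^2\leq \frac{(\lambda,\gamma)\bigl(2(\lambda,\gamma)-(\gamma,\gamma)\bigr)}{m}.
\]
\end{prop}

For $\mathfrak{sl}_2$ we have $m=1$, and the error $r=-f^2v$ is typically as large as the main term.
In indefinite type we can let $\gamma$ run through the multiples of an imaginary root.
Then the numerator grows polynomially while $m$ grows exponentially, so the error disappears.
There is so much room that the $z_a$ can be chosen in any given ideal of finite codimension.
This is what lets us handle an arbitrary finite dimensional $S$, including the $320$ dimensional one, whose invariant form is indefinite.

We write $\Lh(\lambda)$ for the Hilbert space completion of $L(\lambda)$, and $K$ for the group generated by the exponentials of the skew elements of $\kk$.
A representation of $K$ on a Hilbert space is called irreducible if it has no closed invariant subspace other than zero and the whole space.
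We prove the following in Section~\ref{sec-spinors}.

\begin{thmintro}[Faithful irreducible spinors]\label{thmA}
Let $A$ be of indefinite type with $\det A\neq0$, and let $\theta=\omega$.
Let $S$ be an irreducible finite dimensional spinorial $\kk$-module and $\lambda\neq0$ a dominant integral weight.
The following hold:
\begin{enumerate}
\item The $\kk$-module $S\otimes L(\lambda)$ is faithful.
\item The representation $S\otimes\Lh(\lambda)$ of $K$ is spinorial and irreducible. It is unitary if $S$ is.
\item Its isomorphism class determines $\lambda$ and the isomorphism class of $S$.
\item If $\lambda$ is twice a dominant integral weight, then $S$ is a quotient of $S\otimes L(\lambda)$.
\end{enumerate}
In particular, $K(E_{10})$ has infinitely many faithful irreducible unitary spinorial representations.
\end{thmintro}

Part d.) says that each unfaithful spinor is a quotient of a dense submodule of a faithful irreducible one.
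It also shows that irreducibility has to be understood topologically here.
We do not decide whether faithful spinorial modules exist that are simple in the algebraic sense.

Theorem~\ref{thmA} comes from a result on all involutions of the second kind, taken in the normal form of Definition~\ref{standard}.
It is proved in Theorems~\ref{density}, \ref{rigidity} and~\ref{irreducibility}.
The unitary modules in the statement include the $L(\lambda)$ and their tensor products, and a linear map is tempered if its matrix coefficients grow subexponentially, see Definitions~\ref{unitary} and~\ref{tempered}.

\begin{thmintro}[Density and rigidity]\label{thmB}
Let $A$ be of indefinite type, $\theta$ a standard involution and $\ii\subset\kk$ an ideal of finite codimension.
The following hold:
\begin{enumerate}
\item On any unitary module, every element of $U(\g)$ is a pointwise limit of elements of $U(\ii)$.
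\item Every tempered $\ii$-linear map from a unitary module to the formal completion of another is $\g$-linear.
\item Let $S$ be a finite dimensional $\kk$-module, or more generally a small representation in the sense of Definition~\ref{small}.
The closed $K$-invariant subspaces of $S\otimes\Lh(\lambda)$ are the $S_0\otimes\Lh(\lambda)$ with $S_0\subset S$ closed and invariant.
\end{enumerate}
\end{thmintro}

The hypothesis on $A$ cannot be dropped, as we show in Section~\ref{sec-converse}.

\begin{thmintro}\label{thmC}
Let $\theta=\omega$. Then $A$ is of indefinite type if and only if every tempered $\kk$-linear map from a unitary module to the formal completion of another is $\g$-linear.
\end{thmintro}

The structural input is the positivity theorem of \cite{KP}, together with Kac's theorem that the root spaces along a timelike ray form a free Lie algebra.
The energy bound in Lemma~\ref{energy} is of a standard kind, see \cite{KP} and \cite{GW}.
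Single imaginary root vectors acting on completed highest weight modules were studied in \cite{FKN}.
Averaging the squares of many generators is a familiar device for operator algebras on Fock spaces, see for instance \cite{Ricard}.

\subsection*{Disclosure of AI use}
This paper was written by an AI system.

\part{Kac--Moody algebras and symmetric pairs}

\section{Preliminaries}

\subsection{Kac--Moody algebras}
Let $A=(a_{ij})_{i,j\in I}$ be indecomposable and symmetrizable, with $I$ finite.
Let $\tilde\g\supset\tilde\h$ be the complex Kac--Moody algebra and its Cartan subalgebra, with a real form $\tilde\h_\R$ as in \cite[\S2.7]{Kac}.
Put $\g=[\tilde\g,\tilde\g]$ and $\h=\g\cap\tilde\h$.
We write $\alpha_i$ for the simple roots, $Q\supset Q_+$ for the root lattice and its positive part, $\hgt$ for the height and $\rho$ for a Weyl vector.
Fix an invariant symmetric bilinear form with $(\alpha_i,\alpha_i)>0$.
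For $\gamma\in Q$ define $h_\gamma\in\h$ by $\mu(h_\gamma)=(\mu,\gamma)$ for all $\mu\in\tilde\h^*$.
Let $*$ be the antilinear anti-involution with $e_i^*=f_i$ that fixes $\tilde\h_\R$.
Inner products are linear in the first variable.

We collect the results from \cite{Kac} that we need about roots.

\begin{thm}\label{kac}
The following hold:
\begin{enumerate}
\item {\rm(\cite[Thms.~2.2, 11.7]{Kac})} The form $\ip xy=(x,y^*)$ is an inner product on each root space, and
\begin{equation}\label{bracket}
[y^*,x]=\ip xy\,h_\gamma\qquad(x,y\in\g_{-\gamma}).
\end{equation}
\item {\rm(\cite[Thm.~4.3]{Kac})} If $A$ is of indefinite type, there is an $\alpha'\in Q_+$ of full support with $(\alpha',\alpha_i)<0$ for all $i$.
\item {\rm(\cite[Thm.~5.4, Cor.~11.12]{Kac})} Let $\alpha\in Q_+$ have full support and satisfy $(\alpha,\alpha_i)\leq0$ for all $i$.
Then $n\alpha$ is a root for all $n\geq1$.
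If moreover $(\alpha,\alpha)<0$, then $\bigoplus_{n\geq1}\g_{n\alpha}$ is a free Lie algebra.
\item {\rm(\cite[Prop.~1.7]{Kac})} If $\det A\neq0$, then $\g=\tilde\g$ is simple.
\end{enumerate}
\end{thm}

\subsection{Unitary modules}
\begin{definition}\label{unitary}
A \emph{unitary module} is an integrable $\tilde\g$-module $V$ with finite dimensional weight spaces and weights in $\Lambda-Q_+$ for some $\Lambda\in\tilde\h_\R^*$, equipped with an inner product such that $\ip{xv}{v'}=\ip v{x^*v'}$ for all $x\in\tilde\g$.
\end{definition}

By \cite[Thms.~10.7, 11.7]{Kac}, the simple module $L(\lambda)$ is unitary for every dominant integral $\lambda\in\tilde\h_\R^*$, and every unitary module is an orthogonal direct sum of such modules.
Tensor products of unitary modules are unitary.

Let $V_n$ be the sum of the weight spaces $V_{\Lambda-\beta}$ with $\hgt\beta=n$.
We denote by $\widehat V$ the Hilbert space completion and by $\overline V=\prod_nV_n\supset\widehat V$ the \emph{formal completion}.
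The latter is a $\g$-module, and the inner product extends to a contravariant pairing of $\overline V$ with $V$.
The \emph{smooth topology} on $V$ is given by the norms
\[
\|v\|_s^2=\sum_n(1+n)^{2s}\|v_n\|^2\qquad(s\geq0).
\]

\begin{convention}
We identify two dominant integral weights if they agree on $\h$, because the corresponding $\g$-modules are then isometrically isomorphic.
We fix a highest weight vector $v_\lambda\in L(\lambda)$ of norm one.
\end{convention}

Recall that $L(\lambda)$ is simple over $\g$, see \cite[\S9.10]{Kac}.
The only vectors of $\overline{L(\lambda)}$ killed by all $e_i$ are the multiples of $v_\lambda$.

\begin{lem}[Energy bound]\label{energy}
Let $V$ be a unitary module and $x\in\g$. The following hold:
\begin{enumerate}
\item There is a constant $C$ with $\|xv\|\leq C(1+n)\|v\|$ for all $n$ and all $v\in V_n$.
In particular, $U(\g)$ acts continuously for the smooth topology.
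\item If $x^*=-x$, then $x$ is essentially skew-adjoint on $V$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement is clear for $x\in\h$, so let $x$ be a root vector.
It maps the weight spaces of the summands $L(\nu)\subset V$ to mutually orthogonal subspaces.
Hence we may assume $v\in L(\nu)_\mu\subset V_n$.
Choose an orthonormal basis $\{x_{\gamma,a}\}_a$ of $\g_\gamma$ for each positive root $\gamma$.
The Casimir operator \cite[Cor.~2.6]{Kac} gives
\[
2\sum_{\gamma>0}\sum_a\|x_{\gamma,a}v\|^2=\bigl((\nu+\rho,\nu+\rho)-(\mu+\rho,\mu+\rho)\bigr)\|v\|^2 .
\]
Both $\Lambda-\nu$ and $\Lambda-\mu$ lie in $Q_+$ and have height at most $n$, so the bracket is $O((1+n)^2)$.
This proves the bound for $x_{\gamma,a}$.
By \eqref{bracket} we have $\|x_{\gamma,a}^*v\|^2=\|x_{\gamma,a}v\|^2+(\mu,\gamma)\|v\|^2$, which proves it for $x_{\gamma,a}^*$.

For the second statement, note that $x$ raises the degree by a bounded amount.
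Together with a.) this gives $\|x^kv\|\leq C_v^k\,k!\,\|v\|$ for each $v\in V$ and some constant $C_v$.
So $V$ consists of analytic vectors.
A skew-symmetric operator with a dense set of analytic vectors is essentially skew-adjoint, by \cite{Nelson1}.
\end{proof}

For $x^*=-x$ we write $e^{tx}$ for the resulting unitary group on $\widehat V$.

\subsection{Symmetric pairs}
Let $X\subsetneq I$ be of finite type, with Weyl group $W_X$ and longest element $w_X$.
Let $\tau$ be a diagram automorphism with $\tau^2=\id$ and $\tau(X)=X$.
Put $\Theta=-w_X\tau$, acting on $Q$.

\begin{definition}\label{standard}
A \emph{standard involution} of type $(X,\tau)$ is an involutive automorphism $\theta$ of $\g$ that commutes with $*$ and satisfies $\theta(\g_\gamma)=\g_{\Theta\gamma}$ and $\theta(h_\gamma)=h_{\Theta\gamma}$ for all roots $\gamma$.
\end{definition}

\begin{eg}
The Chevalley involution $\omega\colon e_i\mapsto-f_i,\ f_i\mapsto-e_i$ is standard of type $(\emptyset,\id)$, and so are its twists by signs.
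If $A$ is of infinite type, every involution of the second kind is conjugate to one of the involutions $\theta(X,\tau)$ attached to Satake diagrams, see \cite{KW} and \cite[Thm.~2.7]{Kolb}.
By construction, $\theta(X,\tau)$ is a product of $\omega$, $\tau$, a lift of $w_X$ built from the automorphisms $\exp(\frac\pi2\operatorname{ad}(e_j-f_j))$, and a rescaling of the generators by fourth roots of unity.
Each factor commutes with $*$, so $\theta(X,\tau)$ is standard.
\end{eg}

From now on $\theta$ is standard and $\kk=\g^\theta$.
If $\ii\subset\kk$ is an ideal of finite codimension, then so is $\ii\cap\ii^*$.
For a $*$-stable ideal $\ii$ we write $\ii_u=\{x\in\ii\mid x^*=-x\}$, which is a real form of $\ii$.
For $\theta=\omega$, the real Lie algebra $\kk_u$ is the maximal compact subalgebra, and it is generated by the $x_i$, see \cite{Berman}.

\subsection{Representations of $K$}
\begin{definition}\label{small}
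A \emph{small representation} is a strongly continuous representation $\sigma$, by bounded operators on a Hilbert space $S$, of the simply connected Lie group with Lie algebra $\kk_u/\ii_u$, for some $*$-stable ideal $\ii\subset\kk$ of finite codimension.
\end{definition}

Every finite dimensional $\kk$-module is small, with respect to any inner product.
For a small representation $S$, a unitary module $V$ and $x\in\kk_u$, we define a one-parameter group on the Hilbert tensor product $S\otimes\widehat V$ by
\[
\pi_x(t)=\sigma(\exp tx)\otimes e^{tx}.
\]
The words \emph{$K$-invariant} and \emph{$K$-linear} refer to all these operators.
Note that $\pi_x(t)=\id\otimes e^{tx}$ is unitary for $x\in\ii_u$, even if $\sigma$ is not.

For $\theta=\omega$ one usually works with the group generated by the $\pi_{x_i}(t)$ alone.
This makes no difference:

\begin{lem}\label{generators}
A closed subspace $M\subset S\otimes\widehat V$ is $K$-invariant once it is invariant under the groups $\pi_x$ for all $x$ in a generating set of $\kk_u$.
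\end{lem}
\begin{proof}
Let $x,y\in\kk_u$. By Lemma~\ref{energy}, the operators $x+y$ and $[x,y]$ are essentially skew-adjoint on the common invariant domain $V$.
Under this hypothesis, the product and commutator formulas of Trotter and Nelson \cite[\S8]{Nelson2} state that for $t\geq0$ and $s=\sqrt{t/n}$ we have the strong limits
\[
e^{t(x+y)}=\lim_{n\to\infty}\bigl(e^{tx/n}e^{ty/n}\bigr)^n,\qquad
e^{t[x,y]}=\lim_{n\to\infty}\bigl(e^{-sx}e^{-sy}e^{sx}e^{sy}\bigr)^n .
\]
The same formulas hold in any finite dimensional Lie group, hence strongly in $S$.
The tensor product of two strongly convergent sequences of operators converges strongly, so they hold for $\pi$ as well.
Therefore the $x$ whose group preserves $M$ form a real Lie subalgebra of $\kk_u$.
\end{proof}

The proof works equally for direct sums. Passing to graphs gives the corresponding statement for bounded linear maps.

\section{A Cartan element from imaginary roots}\label{sec-cartan}
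From here to the end of Section~\ref{sec-spinors}, the matrix $A$ is of indefinite type.

\subsection{Choice of a root}
\begin{lem}\label{alpha}
There is a positive root $\alpha$ with the following properties:
\begin{enumerate}
\item $\Theta\alpha=-\alpha$.
\item $(\alpha,\alpha_i)<0$ for all $i\notin X$.
\item $\dim\g_{n\alpha}\geq2^{n-1}/n$ for all $n\geq4$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $\alpha'$ as in Theorem~\ref{kac}~b.). After replacing it by $\alpha'+\tau\alpha'$, we may assume that it is fixed by $\tau$.
Put $\alpha''=\sum_{w\in W_X}w\alpha'$.
This element is fixed by $W_X$ and by $\tau$, so $\Theta\alpha''=-\alpha''$ and $(\alpha'',\alpha_j)=0$ for $j\in X$.
Since $\alpha'$ is antidominant, each $w\alpha'$ lies in $\alpha'+Q_+$, so $\alpha''\in Q_+$ has full support.
For $i\notin X$ and $w\in W_X$ the root $w^{-1}\alpha_i$ is positive, whence $(w\alpha',\alpha_i)<0$.
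Thus $(\alpha'',\alpha_i)<0$ for $i\notin X$, and $(\alpha'',\alpha'')<0$ because $X\neq I$.

By Theorem~\ref{kac}~c.), the Lie algebra $\bigoplus_{n\geq1}\g_{n\alpha''}$ is free, and we can pick nonzero $x\in\g_{\alpha''}$ and $y\in\g_{2\alpha''}$.
By the Shirshov--Witt theorem \cite[Ch.~2]{Reutenauer}, two linearly independent elements of a free Lie algebra freely generate a Lie subalgebra.
Hence $[x,[x,[x,y]]]$ and $[y,[x,y]]$ are linearly independent elements of $\g_\alpha$, where $\alpha=5\alpha''$, and they in turn freely generate a Lie subalgebra.
Witt's dimension formula now gives
\[
\dim\g_{n\alpha}\geq\frac{2^n-2^{n/2+1}}n\geq\frac{2^{n-1}}n\qquad(n\geq4).\qedhere
\]
\end{proof}

We fix such an $\alpha$ and put $h=h_\alpha$. Since $\theta(h)=-h$, this element does not lie in $\kk$.
The next lemma shows that it is the only element of $\g$ we have to reach.

\begin{lem}\label{generation}
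A Lie subalgebra $\fa\subset\g$ that contains $h$ and is normalised by $\kk$ equals $\g$.
\end{lem}
\begin{proof}
Let $\gamma$ be a root with $(\gamma,\alpha)\neq0$ and let $y\in\g_\gamma$.
From $\theta(h)=-h$ we get
\[
[h,y+\theta y]=(\gamma,\alpha)(y-\theta y),\qquad[h,y-\theta y]=(\gamma,\alpha)(y+\theta y).
\]
As $y+\theta y\in\kk$, the first identity gives $y-\theta y\in\fa$, and then the second gives $y+\theta y\in\fa$.
So $\fa$ contains the subalgebra $\fa_0$ generated by all $\g_\gamma$ with $(\gamma,\alpha)\neq0$.
This subalgebra is normalised by $\h$ and by the remaining root spaces, hence it is an ideal of $\g$.
By Lemma~\ref{alpha}~b.) it contains $e_i$ and $f_i$ for $i\notin X$.
An ideal containing $e_i$ and $f_i$ contains $h_i$, and therefore $e_j$ and $f_j$ for all neighbours $j$ of $i$.
The Dynkin diagram is connected, so $\fa_0=\g$.
\end{proof}

\subsection{Averaging over a root space}
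The following computation is the heart of the paper. It is valid for $A$ of any type.

\begin{lem}\label{average}
Let $\gamma$ be a positive root with $\Theta\gamma=-\gamma$.
Let $y_1,\dots,y_m\in\g_{-\gamma}$ be orthonormal and put $z_a=y_a+\theta(y_a)\in\kk$.
Let $v$ be a vector of weight $\mu$ in a unitary module, with $\g_\gamma v=0$. Then
\[
\frac1m\sum_{a=1}^mz_a^*z_a\,v=h_\gamma v+r,
\]
where $r$ has weight $\mu-2\gamma$ and
\[
\|r\|^2\leq\frac{(\mu,\gamma)\bigl(2(\mu,\gamma)-(\gamma,\gamma)\bigr)}m\,\|v\|^2 .
\]
\end{lem}
\begin{proof}
Put $y_a'=\theta(y_a)^*=\theta(y_a^*)\in\g_{-\gamma}$, so that $z_a^*=y_a^*+y_a'$.
Applying $\theta$ to $[y_a^*,y_b]=\delta_{ab}h_\gamma$ gives $[(y_b')^*,y_a']=\delta_{ab}h_\gamma$.
By \eqref{bracket}, the $y_a'$ are therefore orthonormal too.

Both $\theta(y_a)$ and $y_a^*$ lie in $\g_\gamma$ and kill $v$. Hence
\[
z_a^*z_a\,v=(y_a^*+y_a')\,y_av=h_\gamma v+y_a'y_av,
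\qquad\text{and so}\qquad r=\frac1m\sum_ay_a'y_av .
\]
Write $c=(\mu,\gamma)$ and $\kappa=-(\gamma,\gamma)$.
The element $h_\gamma$ acts by $c$ on $v$ and by $c+\kappa$ on $\g_{-\gamma}v$.
For $p,q,p',q'\in\g_{-\gamma}$, formula \eqref{bracket} gives
\[
\ip{qv}{q'v}=c\,\ip q{q'}\|v\|^2,\qquad
(p')^*pq\,v=(c+\kappa)\ip p{p'}\,qv+c\,\ip q{p'}\,pv .
\]
The first identity shows $c\geq0$ if $v\neq0$. Together they give
\[
\ip{pqv}{p'q'v}=c\Bigl((c+\kappa)\ip p{p'}\ip q{q'}+c\,\ip q{p'}\ip p{q'}\Bigr)\|v\|^2 .
\]
Insert $(p,q,p',q')=(y_a',y_a,y_b',y_b)$ and sum over $a$ and $b$. We obtain
\[
m^2\|r\|^2=c\Bigl((c+\kappa)\,m+c\sum_{a,b}\ip{y_a}{y_b'}\ip{y_a'}{y_b}\Bigr)\|v\|^2 .
\]
By the Cauchy--Schwarz and Bessel inequalities, the last sum has absolute value at most $\sum_{a,b}|\ip{y_a}{y_b'}|^2\leq m$.
Hence $\|r\|^2\leq c(2c+\kappa)\|v\|^2/m$.
\end{proof}

\begin{definition}
Let $\ii\subset\kk$ be a $*$-stable ideal of finite codimension.
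For $n\geq1$ put
\[
F_n=\{y\in\g_{-n\alpha}\mid y+\theta(y)\in\ii\},\qquad m_n=\dim F_n .
\]
If $m_n>0$, choose an orthonormal basis $y_1,\dots,y_{m_n}$ of $F_n$, put $z_a=y_a+\theta(y_a)$, and define the \emph{averaging operator}
\[
\Omega_n=\frac1{n\,m_n}\sum_{a=1}^{m_n}z_a^*z_a\in U(\ii).
\]
\end{definition}

Note that $\Omega_n^*=\Omega_n$.
Since $m_n\geq\dim\g_{n\alpha}-\dim\kk/\ii$, Lemma~\ref{alpha} shows $m_n\geq2^{n-2}/n$ for all large $n$.

\begin{prop}[Recovery of the Cartan element]\label{recovery}
Let $V$ be a unitary module and $v\in V$. There is a constant $C$ such that for all large $n$
\[
\Omega_nv-hv\in\bigoplus_{k\leq Cn}V_k,\qquad\|\Omega_nv-hv\|\leq C\,n\,2^{-n/2}.
\]
In particular, $\Omega_nv\to hv$ in the smooth topology.
\end{prop}
\begin{proof}
We may assume that $v\in V_d$ has weight $\mu$.
For $n\hgt\alpha>d$ we have $\g_{n\alpha}v=0$.
Apply Lemma~\ref{average} with $\gamma=n\alpha$ and divide by $n$.
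It shows that $\Omega_nv-hv$ lies in $V_{d+2n\hgt\alpha}$ and that
\[
\|\Omega_nv-hv\|^2\leq\frac{(\mu,\alpha)\bigl(2(\mu,\alpha)-n(\alpha,\alpha)\bigr)}{m_n}\,\|v\|^2=O(n^22^{-n}).\qedhere
\]
\end{proof}

\part{Density and rigidity}

\section{The density theorem}
\begin{thm}[Density theorem]\label{density}
Let $\ii\subset\kk$ be an ideal of finite codimension and $V$ a unitary module.
Given $y\in U(\g)$, vectors $v_1,\dots,v_p\in V$ and numbers $s\geq0$, $\varepsilon>0$, there is a $u\in U(\ii)$ with $\|uv_j-yv_j\|_s<\varepsilon$ for all $j$.
\end{thm}
\begin{proof}
Replacing $\ii$ by $\ii\cap\ii^*$, we may assume that it is $*$-stable.
Let $\mathcal A$ be the vector space of linear maps $V\to V$ that can be approximated by $U(\ii)$ in the stated sense.

We first show that $\mathcal A$ is an algebra. Let $T,T'\in\mathcal A$.
Choose $u\in U(\ii)$ close to $T$ on the vectors $T'v_j$.
Since $u$ is continuous by Lemma~\ref{energy}, we can then choose $u'\in U(\ii)$ so close to $T'$ on the $v_j$ that $uu'v_j$ is close to $uT'v_j$.
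Hence $TT'\in\mathcal A$.

Next let $x\in\kk$ and $T\in\mathcal A$.
If $u\in U(\ii)$ is close to $T$ on the vectors $v_j$ and $xv_j$, then by continuity of $x$ the element $[x,u]\in U(\ii)$ is close to $[x,T]$ on the $v_j$.
Hence $[x,T]\in\mathcal A$.

It follows that the elements of $\g$ acting by operators in $\mathcal A$ form a Lie subalgebra normalised by $\kk$.
It contains $h$ by Proposition~\ref{recovery}, so it equals $\g$ by Lemma~\ref{generation}.
As $\mathcal A$ is an algebra, it contains the image of $U(\g)$.
\end{proof}

\begin{cor}
Let $S$ be an irreducible finite dimensional $\kk$-module.
Every nonzero $\kk$-submodule $N\subset S\otimes L(\lambda)$ is dense in $S\otimes\Lh(\lambda)$.
\end{cor}
\begin{proof}
Let $\ii$ be the kernel of the action on $S$. It acts on $S\otimes L(\lambda)$ through the second factor only.
By Theorem~\ref{density}, the closure of $N$ contains $(\id\otimes U(\g))N$.
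Since $L(\lambda)$ is simple over $\g$ with only scalar endomorphisms, this space equals $S_0\otimes L(\lambda)$, where $S_0\neq0$ is the smallest subspace with $N\subset S_0\otimes L(\lambda)$.
For $x\in\kk$ we have $(x\otimes\id)N\subset N+(\id\otimes x)N\subset S_0\otimes L(\lambda)$.
So $S_0$ is a submodule, and $S_0=S$.
\end{proof}

\section{Tempered intertwiners}
A sequence of numbers $b_n\geq0$ is \emph{subexponential} if $\limsup b_n^{1/n}\leq1$.

\begin{definition}\label{tempered}
Let $V,V'$ be unitary modules. A linear map $T\colon V\to\overline{V'}$ is \emph{tempered} if the following hold:
\begin{enumerate}
\item For each $v\in V$, the norms of the components $(Tv)_n\in V'_n$ are subexponential.
\item For each $v'\in V'$, the norms of the functionals $\ip{T(-)}{v'}$ on $V_n$ are subexponential.
\end{enumerate}
\end{definition}

For example, any bounded operator $\widehat V\to\widehat{V'}$ restricts to a tempered map.

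\begin{thm}[Rigidity theorem]\label{rigidity}
Let $\ii\subset\kk$ be an ideal of finite codimension.
Every tempered $\ii$-linear map $V\to\overline{V'}$ is $\g$-linear.
\end{thm}
\begin{proof}
Again we may assume that $\ii$ is $*$-stable.
The Lie algebra $\g$ acts on linear maps by $x\cdot T=xT-Tx$, and by Lemma~\ref{energy} the tempered maps form a submodule.
Let $\mathcal T$ be its subspace of $\ii$-invariants. It is stable under $\kk$, because $\ii$ is an ideal.
Hence
\[
\fa=\{x\in\g\mid x\cdot T=0\text{ for all }T\in\mathcal T\}
\]
is a Lie subalgebra normalised by $\kk$. By Lemma~\ref{generation} it suffices to show $h\in\fa$.

Let $T\in\mathcal T$, $v\in V$ and $v'\in V'$.
Since $\Omega_n=\Omega_n^*$ lies in $U(\ii)$, we have $\ip{T\Omega_nv}{v'}=\ip{Tv}{\Omega_nv'}$. Therefore
\[
\ip{Thv}{v'}-\ip{Tv}{hv'}=\ip{Tv}{\Omega_nv'-hv'}-\ip{T(\Omega_nv-hv)}{v'} .
\]
By Proposition~\ref{recovery}, both error vectors on the right live in degrees $O(n)$ and have norm $O(n2^{-n/2})$.
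As $T$ is tempered, the right-hand side is bounded by $2^{-n/2}$ times a subexponential sequence, so it tends to zero.
The left-hand side does not depend on $n$, and we conclude $Th=hT$.
\end{proof}

\begin{cor}\label{no-k-types}
Let $\lambda\neq0$. If a nonzero vector $w\in\overline{L(\lambda)}$ generates a finite dimensional $\kk$-module, then $\limsup\|w_n\|^{1/n}>1$.
\end{cor}
\begin{proof}
The vector $w$ is killed by an ideal $\ii$ of finite codimension.
If its components had subexponential norms, then $1\mapsto w$ would be a tempered $\ii$-linear map from the trivial module.
By Theorem~\ref{rigidity}, $w$ would be killed by $\g$.
It would then be a multiple of $v_\lambda$ killed by $\h$, which is impossible for $\lambda\neq0$.
\end{proof}

\begin{cor}[Schur's lemma]\label{schur}
Let $\ii\subset\kk$ be a $*$-stable ideal of finite codimension.
Let $T\colon\Lh(\lambda)\to\Lh(\lambda')$ be a bounded operator that commutes with $e^{tx}$ for all $x\in\ii_u$ and $t\in\R$.
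Then $T=0$ if $\lambda\neq\lambda'$, and $T$ is a scalar if $\lambda=\lambda'$.
\end{cor}
\begin{proof}
Let $v\in L(\lambda)$, $v'\in L(\lambda')$ and $x\in\ii_u$.
Differentiating $\ip{Te^{tx}v}{v'}=\ip{Tv}{e^{-tx}v'}$ at $t=0$ gives $\ip{Txv}{v'}=\ip{Tv}{x^*v'}$.
So the restriction $T\colon L(\lambda)\to\overline{L(\lambda')}$ is $\ii$-linear, and hence $\g$-linear by Theorem~\ref{rigidity}.
Thus $Tv_\lambda$ is killed by all $e_i$, so it is a multiple of $v_{\lambda'}$, and $\h$ acts on it by $\lambda$.
The claim follows because $v_\lambda$ generates $L(\lambda)$.
\end{proof}

\part{Applications}

\section{Irreducible tensor products}
\begin{thm}[Irreducibility theorem]\label{irreducibility}
Let $S,S'$ be small representations and $\lambda,\lambda'$ dominant integral weights. The following hold:
\begin{enumerate}
\item A bounded $K$-linear map $S\otimes\Lh(\lambda)\to S'\otimes\Lh(\lambda')$ is zero if $\lambda\neq\lambda'$.
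If $\lambda=\lambda'$, it has the form $T_0\otimes\id$ for a bounded $K$-linear map $T_0\colon S\to S'$.
\item The closed $K$-invariant subspaces of $S\otimes\Lh(\lambda)$ are exactly the $S_0\otimes\Lh(\lambda)$ with $S_0\subset S$ closed and invariant.
\end{enumerate}
In particular, $S\otimes\Lh(\lambda)$ is irreducible if and only if $S$ is.
\end{thm}
\begin{proof}
Intersecting two ideals, we may assume that $S$ and $S'$ belong to the same $\ii$.
Let $T\colon S\otimes\Lh(\lambda)\to S'\otimes\Lh(\lambda')$ be bounded, and assume only that it commutes with $\pi_x(t)=\id\otimes e^{tx}$ for $x\in\ii_u$.
For $s\in S$ and $s'\in S'$ define a bounded operator $T_{s,s'}\colon\Lh(\lambda)\to\Lh(\lambda')$ by
\[
\ip{T_{s,s'}v}{v'}=\ip{T(s\otimes v)}{s'\otimes v'} .
\]
It satisfies the hypothesis of Corollary~\ref{schur}.
So $T=0$ if $\lambda\neq\lambda'$.
If $\lambda=\lambda'$, the scalars $T_{s,s'}$ define a bounded sesquilinear form on $S\times S'$, and hence $T=T_0\otimes\id$ with $T_0$ bounded.
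If $T$ is $K$-linear, then so is $T_0$. This proves a.).

Now let $M\subset S\otimes\Lh(\lambda)$ be closed and $K$-invariant, with orthogonal projection $P$.
For $x\in\ii_u$ the group $\pi_x$ is unitary and preserves $M$, so it commutes with $P$.
By the previous paragraph $P=P_0\otimes\id$, that is, $M=S_0\otimes\Lh(\lambda)$ with $S_0$ closed.
For any $x\in\kk_u$, such a subspace is preserved by $\id\otimes e^{tx}$.
Hence it is preserved by $\pi_x(t)$ if and only if $S_0$ is preserved by $\sigma(\exp tx)$. This proves b.).
\end{proof}

\begin{remark}
The theorem allows $S$ to be infinite dimensional.
For instance, the $320$ dimensional module of $K(E_{10})$ gives a homomorphism to $\mathfrak{so}(288,32)$, see \cite{KN}.
Any irreducible unitary representation of the simply connected Lie group of its image can serve as $S$, and gives an irreducible unitary representation $S\otimes\Lh(\lambda)$.
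\end{remark}

\section{Faithful spinors}\label{sec-spinors}
Let $\theta=\omega$. We first recall an invariant functional that exists for $A$ of any type.
The module $L(\mu)$ has a real form, generated from $v_\mu$ by the $f_i$, on which the inner product is real.
Let $b$ be the complex bilinear extension of this real inner product.
Then $b(xv,v')=-b(v,\omega(x)v')$ for $x\in\g$, as one checks on the generators.
So we obtain a $\kk$-linear map
\begin{equation}\label{pairing}
b\colon L(\mu)\otimes L(\mu)\to\C,\qquad b(v_\mu\otimes v_\mu)=1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose $x\in\kk$ acts as zero on $S\otimes L(\lambda)$.
Then $x\otimes\id=-\id\otimes x$, so $x$ acts on $L(\lambda)$ by a scalar.
The elements of $\g$ with this property form an ideal, which is proper because $\lambda\neq0$.
By Theorem~\ref{kac}~d.) it is zero. This proves a.).

Under the $i$-th copy of $\mathfrak{sl}_2$, the module $L(\lambda)$ is a sum of finite dimensional modules, and $\exp(2\pi(e_i-f_i))$ is the identity of $\mathrm{SL}_2(\C)$.
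Hence $e^{2\pi x_i}=\id$ on $\Lh(\lambda)$, and $\pi_{x_i}(2\pi)=-\id$ on $S\otimes\Lh(\lambda)$.
The groups $\pi_x$ are clearly unitary if $S$ is.
The rest of b.) and all of c.) follow from Theorem~\ref{irreducibility}.

If $\lambda=2\mu$, then $v_\mu\otimes v_\mu$ generates a copy of $L(\lambda)$ in $L(\mu)\otimes L(\mu)$.
The functional \eqref{pairing} is nonzero on it, so $\id\otimes b\colon S\otimes L(\lambda)\to S$ is a surjective $\kk$-linear map.
This proves d.). The final assertion follows from Example~\ref{spin-half} below.
\end{proof}

\begin{eg}\label{spin-half}
Let $A$ be simply laced. By \cite{Berman}, the defining relations of $\kk$ are
\[
[x_i,[x_i,x_j]]=-x_j\quad(a_{ij}=-1),\qquad[x_i,x_j]=0\quad(a_{ij}=0).
\]
We recall the spin $\frac12$ modules from \cite{HKL}. Consider the algebra with generators $\Gamma_i$ and relations
\[
\Gamma_i^2=-1,\qquad\Gamma_i\Gamma_j=(-1)^{a_{ij}}\Gamma_j\Gamma_i .
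\]
It is a twisted group algebra of $(\Z/2\Z)^I$, so it has an irreducible module $S$ on which the $\Gamma_i$ are unitary, and hence skew.
The assignment $x_i\mapsto\frac12\Gamma_i$ respects the relations of $\kk$, and $\exp(\pi\Gamma_i)=-1$.
So $S$ is an irreducible unitary spinorial $\kk$-module. For $E_{10}$ it has dimension $32$.

The Cartan matrix of $E_n$ has determinant $9-n$ and is of indefinite type for $n\geq10$.
By Theorem~\ref{thmA}, the $S\otimes\Lh(\lambda)$ with $\lambda\neq0$ are pairwise non-isomorphic faithful irreducible unitary spinorial representations of $K(E_n)$ for all these $n$.
The theorem applies equally to every irreducible constituent of the higher spin modules of \cite{KN}.
\end{eg}

\begin{remark}
The kernel of $\id\otimes b$ in part d.) is a proper $\kk$-submodule of finite codimension, yet it is dense.
Corollary~\ref{no-k-types} explains how this is possible: the functional $b$ grows exponentially on $L(\lambda)$.
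\end{remark}

\section{Finite and affine types}\label{sec-converse}
We finally drop the assumption that $A$ is of indefinite type.

\begin{proof}[Proof of Theorem~\ref{thmC}]
One implication is Theorem~\ref{rigidity} with $\ii=\kk$.
For the other, let $A$ be of finite or affine type and let $\mu\neq0$ be dominant integral.
We view \eqref{pairing} as a $\kk$-linear map from $V=L(\mu)\otimes L(\mu)$ to the trivial module.
It is not $\g$-linear, since $\h$ acts on $v_\mu\otimes v_\mu$ by $2\mu\neq0$.

It remains to see that $b$ is tempered.
Condition a.) of Definition~\ref{tempered} is empty here.
In real orthonormal weight bases, $b$ is the identity matrix.
So it vanishes on $V_n$ for odd $n$, and its norm on $V_{2n}$ is $(\dim L(\mu)_n)^{1/2}$.
In finite and affine type there is a $D$ with $\sum_{\hgt\gamma=k}\dim\g_\gamma\leq D$ for all $k\geq1$, by the description of the roots and their multiplicities in \cite[Ch.~6--8]{Kac}.
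By the PBW theorem, $\dim L(\mu)_n$ is at most the coefficient of $t^n$ in $\prod_{k\geq1}(1-t^k)^{-D}$.
This product converges for $|t|<1$, so its coefficients are subexponential.
\end{proof}

\end{document}
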